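\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dU}{\mathbb{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{IDer}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
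\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{On the conjectures of Zariski--Lipman and Nakai\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated algebra over a perfect field $k$ of characteristic $p>0$. We prove the Zariski--Lipman conjecture for $A$ Cohen--Macaulay and regular in codimension three: if $\Der_k(A)$ is projective, then $A$ is smooth. Regularity in codimension two is enough when $A$ lifts modulo $p^2$. More generally, if $\Der_k(A)$ has projective dimension $r<\infty$, then $A$ has depth at most $r+3$ at the generic points of its singular locus. For $A$ normal and $\QQ$-Gorenstein, we also prove that Hasse--Schmidt derivations generate the filtered ring of differential operators if and only if $A$ is HS-smooth. Nakai's conjecture, in its filtered form, follows for $\QQ$-Gorenstein algebras which are Cohen--Macaulay and regular in codimension three, and for normal $\QQ$-Gorenstein algebras which are $F$-split.
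\end{abstract}

\section*{Introduction}

If $A$ is a smooth algebra over a field $k$ of characteristic $0$, then $\Der_k(A)$ is projective and, together with $A$, it generates the ring of differential operators $\DD_{A/k}$. The Zariski--Lipman conjecture \cite{lipman} and Nakai's conjecture (see \cite{brown,singh}) ask whether each of these properties characterizes smoothness. The second conjecture implies the first \cite{becker,rego}. A homological version of the first, due to Herzog and Vasconcelos, only assumes that $\Der_k(A)$ has finite projective dimension \cite{herzog}. Flenner \cite{flenner}, extending \cite{straten}, proved the Zariski--Lipman conjecture for complex varieties which are smooth in codimension two. A counterexample of dimension two has recently been announced \cite{openai}.
\medskip

In characteristic $p>0$, the Zariski--Lipman conjecture fails for the surface $xy=z^p$ \cite{lipman}, and Flenner's theorem fails in every dimension (Example \ref{ex:abelian}). The positive results known to us concern special classes. For complete intersections with projective module of derivations, the components of the singular locus have codimension at most two \cite[Proposition 5.2]{lipman}. Log canonical surfaces are studied in \cite{graf}. Kawakami has shown that a normal $F$-pure variety with locally free tangent sheaf is locally Frobenius liftable \cite[Theorem G]{kawakami2}.
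\medskip

Nakai's conjecture makes sense in characteristic $p$ once derivations are replaced by Hasse--Schmidt derivations \cite{ishibashi,traves}. Traves proved it for varieties with smooth normalization. Narv\'aez Macarro \cite{nar2009,nar2018} calls $A$ \emph{HS-smooth} if $\Der_k(A)$ is projective of finite rank and all derivations are integrable. He proved that $\DD_{A/k}$ is then the enveloping algebra $\dU_{A/k}$ of the Hasse--Schmidt derivations of $A$. This leaves two questions. How far is HS-smoothness from smoothness? And is it necessary for Hasse--Schmidt derivations to generate $\DD_{A/k}$?
\medskip

From now on $k$ is a perfect field of characteristic $p>0$, with no restriction on $p$, and $A$ is a finitely generated $k$-algebra. Our main result says that Flenner's theorem has a counterpart in characteristic $p$, in which codimension is replaced by depth (Theorem \ref{thm:ZL}):
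\begin{quote}
\emph{Let $\fp$ be a generic point of the singular locus of $A$. If $\Der_k(A_\fp)$ has projective dimension at most $r$, then $\depth A_\fp\leq r+3$. If moreover $A_\fp$ lifts modulo $p^2$, then $\depth A_\fp\leq r+2$.}
\end{quote}
The second bound is attained for every $r$ and every $p$. In particular, the Zariski--Lipman conjecture holds for Cohen--Macaulay algebras which are smooth in codimension three. This remains true over any base ring which is smooth over a field or over $\ZZ$ (Corollary \ref{cor:base}).
\medskip

Our second result is a converse to the theorem of Narv\'aez Macarro. We say that $A$ satisfies \emph{Nakai's condition} if, for all $d$, the operators of order $\leq d$ are spanned by products of Hasse--Schmidt components of total index $\leq d$. In characteristic $0$ this is the hypothesis used in \cite{brown,singh}. We prove (Theorems \ref{thm:converse} and \ref{thm:nakai}):
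\begin{quote}
\emph{A normal $\QQ$-Gorenstein domain satisfies Nakai's condition if and only if it is HS-smooth. It is then smooth, provided that it is Cohen--Macaulay and regular in codimension three, or that it is $F$-split.}
\end{quote}
We do not know whether the bound $r+3$ is attained, nor whether the $\QQ$-Gorenstein hypothesis is needed. We do not treat the form of Nakai's conjecture in which $\DD_{A/k}$ is only assumed to be generated as a ring, with no condition on orders.
\medskip

Hasse--Schmidt derivations do not appear in the statement of the main result, but its proof depends on them. The depth hypothesis makes all derivations integrable, and it provides a lifting of Frobenius on the punctured spectrum. Together, these facts force $\Der_k(A_\fp)$ to be free and $A_\fp$ to be $F$-split. After strict henselization we find a basis of logarithmic $1$-forms, and integrability allows us to lift them to all Frobenius levels. This yields elements of $\fm\setminus\fm^2$ whose divisors are divisible by arbitrarily large powers of $p$, in contradiction with the Izumi--Rees theorem. The use of Frobenius liftings and logarithmic forms for a trivial tangent bundle is modelled on the projective case \cite{mehta}. Depth conditions were used to control the Cartier operator in \cite{kawakami1}. The second result comes from looking at the Cartier operator on top forms as a differential operator, whose symbol is a power of a determinant.
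\medskip

The paper is organized as follows. Section 1 fixes notations and states the known results that we use. Section 2 studies Hasse--Schmidt derivations of isolated singularities and proves that a normal, $F$-split, HS-smooth algebra is smooth. Section 3 contains the two results above, followed by examples and open questions.

\section{Notations and preliminaries}

\subsection{Notations}

\noindent -) $k$ is a perfect field of characteristic $p>0$, and $q$ always denotes a power of $p$.
\smallskip

\noindent -) $R^q$ is the subring of $q$-th powers of $R$, and $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of an ideal $I$.
\smallskip

\noindent -) $F^*M=R\otimes_{F,R}M$ is the Frobenius pull-back of an $R$-module $M$.
\smallskip

\noindent -) A reduced ring $R$ is \emph{$F$-split} if there is an $R^p$-linear retraction $R\to R^p$. By iteration there is then an $R^q$-linear retraction $R\to R^q$.
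\smallskip

\noindent -) A $k$-algebra or $k$-scheme \emph{lifts modulo $p^2$} if it is the reduction of a flat one over $W_2(k)$.

\subsection{Hasse--Schmidt derivations and symbols}

Let $A$ be a commutative $k$-algebra and $1\leq m\leq\infty$. A \emph{Hasse--Schmidt derivation of length $m$} is a sequence $D=(D_j)$ such that
$$\Phi_D:a\longmapsto\sum_j D_j(a)t^j$$
is a $k$-algebra map from $A$ to $A[t]/(t^{m+1})$ (to $A[[t]]$ if $m=\infty$) and $D_0$ is the identity. We write $\HS_k(A;m)$ for the set of these. They extend uniquely to localizations and to ind-\'etale extensions of $A$ (cf. \cite[\S 27]{matsumura}). The derivations $D_1$ with $D\in\HS_k(A;m)$ form an $A$-module $\Ider_k(A;m)$. For $m=\infty$ they are called \emph{integrable}.

We write $\sigma_j(P)\in\gr_j\DD_{A/k}$ for the symbol of an operator $P$ of order $\leq j$, and $\gamma_j$ for the divided powers in a divided power algebra $\Gamma_AM$. The component $D_j$ has order $\leq j$.

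\begin{thm}[{\cite[Theorem (2.14)]{nar2009}, \cite[\S 2.3, \S 3.4]{nar2018}}]\label{thm:narvaez}
Let $A$ be a commutative $k$-algebra.
\begin{enumerate}
\item[(1)] If $\Der_k(A)=\Ider_k(A;m)$ for every integer $m$, then every derivation is integrable.
\item[(2)] If $A$ is HS-smooth, there is an isomorphism $\Gamma_A\Der_k(A)\to\gr\DD_{A/k}$ sending $\gamma_j(D_1)$ to $\sigma_j(D_j)$ for every Hasse--Schmidt derivation $D$.
\item[(3)] If $A$ is HS-smooth, the canonical map $\upsilon:\dU_{A/k}\to\DD_{A/k}$ is an isomorphism of filtered rings.
\end{enumerate}
\end{thm}

Smooth algebras and their localizations are HS-smooth.

\subsection{Punctured spectra and the Cartier operator}\label{sec:punctured}

\begin{defi}
A local $k$-algebra $(R,\fm,\kappa)$ is \emph{admissible} if
\begin{itemize}
\item[-)] it is a local ring of a finitely generated $k$-algebra, or the strict henselization of such a ring, and
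\item[-)] it is a normal domain of dimension $\geq2$ and $U=\Spec R\setminus\{\fm\}$ is regular.
\end{itemize}
\end{defi}

For such a ring we put $T=\Der_k(R)$ and call $n$ its rank. We write $\OO$, $\TT$, $\Omega^i$ for the sheaves of functions, derivations and $i$-forms on $U$, and $B^i\subset Z^i\subset\Omega^i$ for the sheaves of exact and closed forms. All sheaves are taken in the Zariski topology.

The ring $R$ is excellent and finite over $R^q$. We have $\Gamma(U,\OO)=R$ and $\Gamma(U,\TT)=T$. A finite $R$-module $M$ of depth $\geq2$ satisfies $\Gamma(U,\widetilde M)=M$, and $H^i(U,\widetilde M)=0$ for $1\leq i\leq\depth M-2$.

The scheme $U$ is locally ind-\'etale over a smooth $k$-scheme. Hence, if $du_1,\dots,du_n$ is a local basis of $\Omega^1$, the monomials $u^\alpha$ with $0\leq\alpha_i<q$ form a local basis of $\OO$ over $\OO^q$. Moreover, the Cartier operator $C$ has the following properties (\cite{cartier}, \cite[\S 5, \S 7]{katz70}, \cite[\S 7.1]{katz72}):
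\begin{enumerate}
\item[(C1)] The sequence $0\to B^i\to Z^i\xrightarrow{C}\Omega^i\to0$ is exact, $C(a^p\eta)=aC(\eta)$ and $C(\eta\wedge\eta')=C(\eta)\wedge C(\eta')$.
\item[(C2)] $\big((C\eta)(\delta)\big)^p=\eta(\delta^p)-\delta^{p-1}(\eta(\delta))$ for $\eta\in Z^1$ and $\delta\in\TT$.
\item[(C3)] The map $\dlog:u\mapsto du/u$ is an isomorphism from $\OO^*/\OO^{*p}$ onto the sheaf $\Omega_{\log}=\{\eta\in Z^1\mid C\eta=\eta\}$.
\end{enumerate}
We also use the standard obstruction theory for liftings (\cite[\S 2]{deligne}, \cite[Appendix]{mehta}):
\begin{enumerate}
\item[(L1)] If $H^2(U,\TT)=0$, then $U$ lifts modulo $p^2$.
\item[(L2)] If $U$ lifts modulo $p^2$ and $H^1(U,F^*\TT)=0$, then Frobenius lifts too. Its differential divided by $p$ is an additive map $\xi:\Omega^1\to Z^1$ with $\xi(a\beta)=a^p\xi(\beta)$ and $C\xi(\beta)=\beta$.
\end{enumerate}

The next lemma is a form of the Izumi--Rees theorem. We write $e(-)$ for multiplicity.

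\begin{lemma}\label{lem:izumi}
If $R$ is admissible, then $e(R/gR)$ is bounded as $g$ ranges over $\fm\setminus\fm^2$.
\end{lemma}

\begin{proof}
Since $R$ is excellent and normal, it is analytically irreducible. Let $v_1,\dots,v_s$ be the Rees valuations of $\fm$. By \cite{rees1}, the integral closure of some power $\fm^j$ lies in $\fm^2$. So for each $g\notin\fm^2$ we have $v_i(g)<jv_i(\fm)$ for some $i$. By \cite{rees3}, there is a constant $c$ with $v_{i'}\leq cv_i$ on $R$ for all $i,i'$. Hence all the $v_i(g)$ are bounded. Finally, by \cite{rees2}, $e(R/gR)=\sum_id_iv_i(g)$ with integers $d_i$ independent of $g$.
\end{proof}

\section{Hasse--Schmidt derivations of isolated singularities}

In this section $R$ is an admissible local ring.

\subsection{Integrability and invariance of the maximal ideal}

\begin{lemma}\label{lem:integrable}
If $\depth T\geq3$, then every derivation of $R$ is integrable.
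\end{lemma}

\begin{proof}
Let $D\in\HS_k(R;m)$ with $m<\infty$. By formal smoothness, $D$ extends to length $m+1$ locally on $U$. Two choices of $D_{m+1}$ differ by a derivation, so the extensions form a torsor under $\TT$. It has a global section because $H^1(U,\TT)=0$, and this section acts on $\Gamma(U,\OO)=R$. We conclude by induction on $m$.
\end{proof}

The following lemma is well known and goes back to Seidenberg \cite{seidenberg}.

\begin{lemma}\label{lem:stable}
If $R$ is not regular and $D\in\HS_k(R;\infty)$, then $D_j(\fm)\subset\fm$ for all $j$.
\end{lemma}

\begin{proof}
The ideal $J=\Fitt_n(\Omega_{R/k})$ defines the singular locus, so it is $\fm$-primary. For each $m$, the map $\Phi_D$ extends to an automorphism of $R[t]/(t^{m+1})$ over $k[t]/(t^{m+1})$. This automorphism preserves the $n$-th Fitting ideal of the relative differentials, which is generated by $J$. Hence $\Phi_D(J)\subset\fm[[t]]$. For $a\in\fm$, the image of $\Phi_D(a)$ in $\kappa[[t]]$ is therefore nilpotent, and so it is zero.
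\end{proof}

\begin{cor}\label{cor:stable}
If $R$ is HS-smooth and not regular, then every $R^q$-linear endomorphism of $R$ maps $\fm$ into $\fm$.
\end{cor}

\begin{proof}
Such an endomorphism is a differential operator, because $R$ is generated over $R^q$ by finitely many elements $x$, and $\operatorname{ad}(x)^q=\operatorname{ad}(x^q)$ vanishes on $\End_{R^q}(R)$. By Theorem \ref{thm:narvaez} (2), $\DD_{R/k}$ is generated by $R$ and the components of the elements of $\HS_k(R;\infty)$. Now apply Lemma \ref{lem:stable}.
\end{proof}

\subsection{The $F$-split case}

\begin{prop}\label{prop:Fsplit}
If $R$ is HS-smooth and $F$-split, then $R$ is regular.
\end{prop}

\begin{proof}
The hypotheses pass to the strict henselization, and regularity descends from it. So we assume that $R$ is strictly henselian and not regular, and we look for a contradiction. Let $\delta_1,\dots,\delta_n$ be a basis of $T$.
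\medskip

\noindent\emph{Step 1: $C:\Gamma(U,Z^1)\to\Gamma(U,\Omega^1)$ is surjective, and the inclusion of $B^1$ induces an injection $H^1(U,B^1)\to H^1(U,\Omega^1)$.} (The first assertion is also contained in \cite[Theorem G]{kawakami2}.)

The monomials $\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$ with $0\leq\alpha_i<p$ form an $\OO$-basis of the sheaf of $\OO^p$-linear endomorphisms of $\OO$. Indeed, this is classical for coordinate vector fields, and it follows for any basis of $\TT$ by passing to symbols. Hence these monomials form an $R$-basis of $\End_{R^p}(R)$.

Let $\rho:R\to R^p$ be a retraction. Since $1-\rho$ kills $1$, we can write $1-\rho=\sum_iP_i\delta_i$ with $P_i\in\End_{R^p}(R)$. Define $h:\Omega^1\to\OO$ by $h(\eta)=\sum_iP_i(\eta(\delta_i))$. Then $h(da)=a-\rho(a)$, and so $d(h(da))=da$. Thus $B^1$ is a direct summand of the abelian sheaf $\Omega^1$, and hence also of $Z^1$. Both assertions follow, in view of (C1).
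\medskip

\noindent\emph{Step 2: $\Omega^1$ has a basis consisting of global sections of $\Omega_{\log}$.}

Let $\beta_1,\dots,\beta_n$ be the basis dual to $\delta_1,\dots,\delta_n$. By Step 1 there are closed forms $\eta_j=\sum_iG_{ij}\beta_i$, with $G_{ij}\in R$, such that $C\eta_j=\beta_j$. Put $\omega=\beta_1\wedge\dots\wedge\beta_n$ and define $\psi:R\to R$ by $C(a\omega)=\psi(a)\omega$. By (C1), the map $a\mapsto\psi(a)^p$ is $R^p$-linear and sends $\det G$ to $1$. So $\det G$ is a unit, by Corollary \ref{cor:stable}.

Write $x^{(p)}=(x_1^p,\dots,x_n^p)$. The system $x^{(p)}=G^{-1}x$ defines a finite \'etale $R$-scheme of degree $p^n$. As $R$ is strictly henselian, its solutions in $R^n$ form an $\FF_p$-vector space of dimension $n$ which injects into $\kappa^n$. Solutions in $\kappa^n$ which are independent over $\FF_p$ are independent over $\kappa$: otherwise, apply $x\mapsto Gx^{(p)}$ to a shortest relation having one coefficient equal to $1$, and subtract. So $R^n$ has a basis of solutions. For each solution $x$, the form
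$$\sum_ix_i\beta_i=\sum_jx_j^p\eta_j$$
is closed and fixed by $C$. This proves Step 2. From now on $\beta_1,\dots,\beta_n$ denotes a basis of $\Omega^1$ contained in $\Gamma(U,\Omega_{\log})$.
\medskip

\noindent\emph{Step 3: the map $H^1(U,\Omega_{\log})\to H^1(U,\Omega^1)$ is injective.}

Let $(\lambda_{ab})$ be a \v Cech cocycle of $\Omega_{\log}$ whose class in $H^1(U,\Omega^1)$ is zero. Since $C\lambda_{ab}=\lambda_{ab}$, its class in $H^1(U,Z^1)$ is killed by $C$, so it comes from an element of $H^1(U,B^1)$. That element maps to zero in $H^1(U,\Omega^1)$, so it vanishes by Step 1. Hence $\lambda_{ab}=\lambda_a-\lambda_b$ with $\lambda_a$ closed.

The forms $\lambda_a-C\lambda_a$ glue to a global form $\sum_ic_i\beta_i$ with $c_i\in R$. As $R$ is strictly henselian, there are $x_i\in R$ with $x_i^p-x_i=c_i$. The forms $\lambda_a-\sum_ix_i^p\beta_i$ are sections of $\Omega_{\log}$, and their differences are still the $\lambda_{ab}$.
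\medskip

\noindent\emph{Step 4: every global section of $\OO^*/\OO^{*q}$ lifts to a global section of $\OO^*/\OO^{*pq}$.}

Represent the section by local units $u_a$ with $u_a=u_bv_{ab}^q$. Let $\delta\in T$ and choose $D\in\HS_k(R;\infty)$ with $D_1=\delta$. Since $\Phi_D(v^q)=v^q+\delta(v)^qt^q+\cdots$, we have
$$D_q(u_a)=v_{ab}^qD_q(u_b)+\delta(v_{ab})^qu_b,$$
that is,
$$\left(\frac{\delta(v_{ab})}{v_{ab}}\right)^{q}=\frac{D_q(u_a)}{u_a}-\frac{D_q(u_b)}{u_b}.$$
Apply an $\OO^q$-linear retraction $\OO\to\OO^q$ and take $q$-th roots. We find that $(\delta(v_{ab})/v_{ab})$ is a coboundary of $\OO$. Letting $\delta$ run through a basis of $T$, we see that $(\dlog v_{ab})$ is a coboundary of $\Omega^1$.

By Step 3 and (C3), after refining the covering there are units $s_a$ such that $v_{ab}s_b/s_a$ is a $p$-th power. The units $u_as_a^{-q}$ define the required lifting.
\medskip

\noindent\emph{Step 5: the contradiction.}

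Fix $q\geq p$. By (C3), each $\beta_i$ corresponds to a global section of $\OO^*/\OO^{*p}$. By Step 4 we can lift it to a global section of $\OO^*/\OO^{*q}$. Let $u_i$ be a local representative of this lifting. For $\alpha\in\{0,\dots,q-1\}^n$, the subsheaf $\OO_\alpha=\OO^q\,u_1^{\alpha_1}\cdots u_n^{\alpha_n}$ does not depend on the representatives, so it is defined on the whole of $U$. The forms $du_i=u_i\beta_i$ are a local basis of $\Omega^1$, and therefore $\OO=\bigoplus_\alpha\OO_\alpha$. Taking sections gives a decomposition of $R^q$-modules
$$R=\bigoplus_\alpha\Gamma(U,\OO_\alpha).$$
By Corollary \ref{cor:stable}, the projections preserve $\fm$. Decomposing an element of $\fm\setminus\fm^2$, we obtain some $g\in\fm\setminus\fm^2$ which lies in a single summand. Locally on $U$, this $g$ is a unit times a $q$-th power.

Let $\fq$ be a minimal prime of $gR$. It has height one, so it belongs to $U$, and the length of $R_\fq/gR_\fq$ is a positive multiple of $q$. Hence $e(R/gR)\geq q$. Since $q$ is arbitrary, this contradicts Lemma \ref{lem:izumi}.
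\end{proof}

\begin{thm}\label{thm:Fsplit}
A finitely generated normal $k$-algebra which is HS-smooth and $F$-split is smooth.
\end{thm}

\begin{proof}
The local ring at a generic point of the singular locus would be admissible, HS-smooth and $F$-split, in contradiction with Proposition \ref{prop:Fsplit}.
\end{proof}

\section{Main results}

\subsection{Modules of derivations of finite projective dimension}

We begin with a regularity criterion which does not involve projective dimension.

\begin{prop}\label{prop:criterion}
Let $R$ be an admissible local ring of a finitely generated $k$-algebra. Assume that $\depth T\geq3$, that $\depth F^*T\geq3$, and that $U$ lifts modulo $p^2$. Then $R$ is regular.
\end{prop}

\begin{proof}
Assume that $R$ is not regular. By Lemmas \ref{lem:integrable} and \ref{lem:stable}, every $\delta\in T$ is integrable and preserves $\fm$. As $H^1(U,F^*\TT)=0$, we have a map $\xi$ as in (L2). We shall use it to prove that $T$ is free.
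\medskip

The sheaves $F^*\Omega^1$ and $F^*\TT$ are dual under $\langle b\otimes\beta,a\otimes\delta\rangle=ab\,\beta(\delta)^p$. Let $\zeta:\TT\to F^*\TT$ be the $\OO$-linear map defined by
$$\langle1\otimes\beta,\zeta(\delta)\rangle=\xi(\beta)(\delta).$$
Since $\Gamma(U,F^*\TT)=F^*T$, it gives an $R$-linear map $\zeta:T\to F^*T$. The canonical connection on $F^*T$ is given by $\nabla_\delta(a\otimes\delta')=\delta(a)\otimes\delta'$, and it satisfies $\delta\langle1\otimes\beta,w\rangle=\langle1\otimes\beta,\nabla_\delta w\rangle$. Formula (C2), applied to all the forms $\eta=\xi(\beta)$, therefore says that
\begin{equation}\label{eq:key}
1\otimes\delta=\zeta(\delta^p)-\nabla_\delta^{\,p-1}\zeta(\delta)\quad\text{in }F^*T,\qquad\forall\delta\in T.
\end{equation}

Every $\delta\in T$ induces a derivation of $\kappa$. Let $W\subset\Der_k(\kappa)$ be the $\kappa$-vector space so obtained, and $s$ its dimension. Choose $t_1,\dots,t_s\in R$ such that evaluation at their residue classes is an isomorphism $W\to\kappa^s$. By Nakayama's lemma, the map
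$$T\longrightarrow R^{\oplus s},\qquad\delta\longmapsto(\delta(t_1),\dots,\delta(t_s)),$$
is surjective. So $T\simeq R^{\oplus s}\oplus T'$, where $T'$ is its kernel.

Let $\delta\in T'$. Then $\delta^p\in T'$. Also $\delta(R)\subset\fm$, so that $\nabla_\delta(F^*T)\subset\fm F^*T$. By (\ref{eq:key}) we get $1\otimes\delta\equiv\zeta(\delta^p)$ modulo $\fm F^*T$. Nakayama's lemma now shows that the composition
$$T'\xrightarrow{\ \zeta\ }F^*T\xrightarrow{\text{ projection }}F^*T'$$
is surjective. The module $T'$ has rank $n-s$, so $I=\Fitt_{n-s}(T')$ is non-zero. The surjection gives
$$I\subset\Fitt_{n-s}(F^*T')=I^{[p]},$$
and hence $I=R$. So $T'$ is generated by $n-s$ elements, and it is free.
\medskip

Thus $T$ is free and $R$ is HS-smooth. Let $\beta_1,\dots,\beta_n$ be a basis of $\Omega^1$ and define $\psi:R\to R$ by
$$C\big(a\,\xi(\beta_1)\wedge\dots\wedge\xi(\beta_n)\big)=\psi(a)\,\beta_1\wedge\dots\wedge\beta_n.$$
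Then $a\mapsto\psi(a)^p$ is an $R^p$-linear retraction onto $R^p$. By Proposition \ref{prop:Fsplit}, $R$ is regular, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:ZL}
Let $A$ be a finitely generated $k$-algebra, $\fp$ a generic point of its singular locus, and $r\geq0$ an integer. Assume that $\Der_k(A_\fp)$ has projective dimension at most $r$. Then:
\begin{enumerate}
\item[(1)] $\depth A_\fp\leq r+3$.
\item[(2)] If $A_\fp$, or only its punctured spectrum, lifts modulo $p^2$, then $\depth A_\fp\leq r+2$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $R=A_\fp$ and assume that $\depth R\geq r+3$. The punctured spectrum $U$ is regular, so $R$ is normal by Serre's criterion, and $R$ is admissible. By Peskine and Szpiro \cite[I.1.7]{peskine}, $F^*$ takes a finite free resolution of $T$ to one of $F^*T$. The Auslander--Buchsbaum formula then shows that $T$ and $F^*T$ have depth at least $\depth R-r\geq3$. As $R$ is not regular, Proposition \ref{prop:criterion} implies that $U$ does not lift modulo $p^2$. This proves (2). By (L1) we then have $H^2(U,\TT)\neq0$. So $\depth T=3$ and $\depth R\leq r+3$.
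\end{proof}

Complete intersections lift modulo $p^2$, so (2) with $r=0$ recovers the bound of \cite[Proposition 5.2]{lipman} over $k$. We now combine Theorem \ref{thm:ZL} with Flenner's theorem to obtain a statement in all characteristics.

\begin{cor}\label{cor:base}
Let $\Lambda$ be a field or $\ZZ$, let $S$ be a smooth $\Lambda$-algebra, and let $A$ be a finitely generated $S$-algebra. Assume that $A$ is Cohen--Macaulay and smooth over $S$ at all primes of height $\leq3$. If $\Der_S(A)$ is projective, then $A$ is smooth over $S$.
\end{cor}

\begin{proof}
Assume that $\fp$ is a generic point of the non-smooth locus. Let $R=A_\fp$, with punctured spectrum $U$. Then $\depth R\geq4$. On $U$ we have an exact sequence
$$0\to\TT_{U/S}\to\TT_{U/\Lambda}\to\OO_U^{\oplus m}\to0,$$
where $m$ is the rank of $\Omega_{S/\Lambda}\otimes_SR$. The first term is free and $H^1(U,\OO_U)=0$, so the sequence stays exact on global sections. Hence $\Der_\Lambda(R)$ is free and maps onto $\Der_\Lambda(S,R)$. By the Jacobian criterion it is enough to prove that $A$ is smooth over $\Lambda$ at $\fp$.

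If $R$ contains $\QQ$, this follows from \cite{flenner} by the Lefschetz principle. If $\Lambda$ is a field of characteristic $p$, we extend scalars to its perfect closure, which preserves depth, and apply Theorem \ref{thm:ZL} (1).

There remains the case where $\Lambda=\ZZ$ and $\fp$ contains a prime number $p$. Then $p$ is a non-zero-divisor on $R=\Gamma(U,\OO_U)$. The ring $R/pR$ has depth $\geq3$ and lifts to $R/p^2R$. Its punctured spectrum is regular with free tangent sheaf, so $\Der_{\FF_p}(R/pR)$ is free. By Theorem \ref{thm:ZL} (2), $R/pR$ is regular. So $A$ is flat over $\ZZ$ at $\fp$, with smooth fibre there.
\end{proof}

\subsection{Nakai's condition}

In this subsection $A$ is a finitely generated normal $k$-domain of dimension $n\geq1$, with fraction field $K$. We put $T=\Der_k(A)$, $T_K=\Der_k(K)$ and $\Gamma=\Gamma_KT_K=\gr\DD_{K/k}$. The ring $\DD_{A/k}$ consists of the operators in $\DD_{K/k}$ which preserve $A$, with the induced filtration. So $\gr\DD_{A/k}\subset\Gamma$. For a submodule $M\subset T$, we write $A\langle M\rangle$ for the $A$-subalgebra of $\Gamma$ generated by the $\gamma_j(\delta)$ with $\delta\in M$ and $j\geq0$.

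\begin{defi}
We consider the following two conditions on $A$, of which the first is \emph{Nakai's condition}.
\begin{enumerate}
\item[(N)] For every $d$, each operator of order $\leq d$ is an $A$-linear combination of products $D^1_{j_1}\cdots D^s_{j_s}$ with $j_1+\dots+j_s\leq d$, where the $D^i$ are Hasse--Schmidt derivations of $A$ of finite or infinite length.
\item[(N$_0$)] $\gr\DD_{A/k}\subset A\langle T\rangle$.
\end{enumerate}
\end{defi}

Since $\sigma_j(D_j)=\gamma_j(D_1)$, condition (N) says that the $A$-algebra $\gr\DD_{A/k}$ is generated by the $\gamma_j(\delta)$ with $j\geq1$ and $\delta\in\Ider_k(A;j)$. In particular (N) implies (N$_0$).

\begin{lemma}\label{lem:upsilon}
If $\gr\upsilon:\gr\dU_{A/k}\to\gr\DD_{A/k}$ is surjective, then {\rm(N$_0$)} holds.
\end{lemma}

\begin{proof}
By the definition of the filtration in \cite[\S 3.3]{nar2018}, the image of $\gr\upsilon$ is generated over $A$ by symbols $\sigma_d(D_\alpha)$ of the following kind. Here $D=(D_\beta)_{\beta\leq\alpha}$ is a multivariate Hasse--Schmidt derivation, $\ell$ is the least positive $|\beta|$ with $D_\beta\neq0$, and $d=\lfloor|\alpha|/\ell\rfloor\geq1$.

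View $\Gamma^d$ as the space of symmetric $d$-linear forms on $\Omega_{K/k}$. The symbol is then given by iterated commutators, and $\gamma_d(\delta)$ takes the value $\prod_i\delta(x_i)$ on $(dx_1,\dots,dx_d)$. By the Leibniz rule,
$$\sigma_d(D_\alpha)(dx_1,\dots,dx_d)=\sum_{\substack{\beta_1+\dots+\beta_d=\alpha\\ |\beta_i|\geq\ell}}D_{\beta_1}(x_1)\cdots D_{\beta_d}(x_d).$$
In this sum $|\beta_i|\leq|\alpha|-(d-1)\ell<2\ell$, so each $D_{\beta_i}$ is a derivation. The terms in which each $\beta$ occurs exactly $j_\beta$ times add up to $\prod_\beta\gamma_{j_\beta}(D_\beta)\in A\langle T\rangle$.
\end{proof}

For $m\geq1$, consider the anticanonical module
$$\Theta^{(m)}=\bigcap_{\operatorname{ht}\fq=1}\big(\textstyle\bigwedge^nT_\fq\big)^{\otimes m}\ \subset\ \big(\bigwedge^nT_K\big)^{\otimes m}.$$
We say that $A$ is \emph{$\QQ$-Gorenstein} if some $\Theta^{(m)}$ is invertible.

\begin{lemma}\label{lem:cartier-symbol}
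For each $q\geq p$ there is a $K$-linear map $\iota_q:(\bigwedge^nT_K)^{\otimes(q-1)}\to\Gamma$ such that
$$\iota_q\big((\delta_1\wedge\dots\wedge\delta_n)^{\otimes(q-1)}\big)=\gamma_{q-1}(\delta_1)\cdots\gamma_{q-1}(\delta_n)$$
for every basis $\delta_1,\dots,\delta_n$ of $T_K$. Moreover, $\iota_q(\Theta^{(q-1)})\subset\gr\DD_{A/k}$.
\end{lemma}

\begin{proof}
Consider the $K$-subalgebra of $\Gamma$ generated by all the $\gamma_j(\delta)$ with $j<q$. For any basis of $T_K$, it has as a basis the products $\prod_i\gamma_{\alpha_i}(\delta_i)$ with $\alpha_i<q$, since $p$ divides $\binom{a+b}{a}$ when $a,b<q\leq a+b$. Its part of degree $n(q-1)$ is therefore a line stable under $\operatorname{GL}(T_K)$. The group acts on it by a polynomial character, which is $\det^{q-1}$, as one sees on diagonal matrices. This gives $\iota_q$.

Let $x_1,\dots,x_n\in K$ be such that the $dx_i$ form a basis of $\Omega_{K/k}$. Let $\partial_i^{[j]}$ be the associated divided partial derivatives, and $\Delta=\partial_1^{[q-1]}\cdots\partial_n^{[q-1]}$. The operator $\Delta$ is $K^q$-linear. It sends $(x_1\cdots x_n)^{q-1}$ to $1$ and kills the other monomials $x^\alpha$ with $\alpha_i<q$. So it takes values in $K^q$. By counting dimensions, every $K^q$-linear map $K\to K^q$ is $\Delta\circ u$ for a unique $u\in K$. We have
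$$\sigma_{n(q-1)}(\Delta\circ u)=\iota_q\big(u\,(\partial_1\wedge\dots\wedge\partial_n)^{\otimes(q-1)}\big).$$
Hence for each $\theta\in\Theta^{(q-1)}$ there is a unique $K^q$-linear map $P:K\to K^q$ with symbol $\iota_q(\theta)$.

Let $\fq$ be a prime of height one. Since $A$ is smooth at $\fq$, we can choose the $x_i$ in $A_\fq$ so that the $dx_i$ form a basis of $\Omega_{A_\fq/k}$. Then $\Delta$ preserves $A_\fq$, and $P=\Delta\circ u$ with $u\in A_\fq$. So $P$ preserves every such $A_\fq$, and therefore their intersection $A$.
\end{proof}

\begin{prop}\label{prop:free}
Assume that $A$ is $\QQ$-Gorenstein or that $n\leq2$. Let $M\subset T$ be a submodule with $M_\fq=T_\fq$ for all primes $\fq$ of height one. Assume that there is a finitely generated $A$-submodule $H\subset\Gamma$ with $\gr\DD_{A/k}\subset H\cdot A\langle M\rangle$. Then $M=T$ and $T$ is projective.
\end{prop}

\begin{proof}
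Let $I$ be the image of $\bigwedge^nM$ in the line $\bigwedge^nT_K$. It is isomorphic to a non-zero ideal of $A$. Let $\pi:Y\to X=\Spec A$ be its normalized blow-up. The sheaf $\LL=I\OO_Y$ is invertible and ample, and $\pi$ is an isomorphism over all points of codimension one of $X$.

We claim that $\pi$ has no exceptional divisor. Assume that $E$ is an exceptional prime divisor, with valuation ring $V$ and uniformizer $\varpi$. Choose a $V$-basis $\delta_1,\dots,\delta_n$ of the lattice $VM\subset T_K$. The stalk $\LL_E$ is generated by $\delta_1\wedge\dots\wedge\delta_n$. The $V$-algebra $\Gamma_V\subset\Gamma$ with basis the products $\prod_i\gamma_{\alpha_i}(\delta_i)$ contains $A\langle M\rangle$. Choose $c\geq0$ with $H\subset\varpi^{-c}\Gamma_V$. Then $\gr\DD_{A/k}\subset\varpi^{-c}\Gamma_V$, and Lemma \ref{lem:cartier-symbol} gives
\begin{equation}\label{eq:bound}
\Theta^{(q-1)}\subset\varpi^{-c}\LL_E^{\otimes(q-1)}\qquad\text{for all }q\geq p.
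\end{equation}
For large $q$, the coherent sheaf $\LL^{\otimes(q-1)}\otimes\OO_Y((c+1)E)$ is generated by its global sections. These sections lie in $\Theta^{(q-1)}$, because $E$ is exceptional and $I_\fq=\bigwedge^nT_\fq$ in height one. This contradicts (\ref{eq:bound}), and the claim is proved.

Next we show that $\pi$ is finite. For $n\leq2$ this is immediate from the claim. If $\Theta^{(m)}$ is invertible, then by the claim $\LL^{\otimes m}$ and $\Theta^{(m)}\OO_Y$ agree at all points of codimension one of $Y$, so they are equal. Thus an ample sheaf is trivial on the fibres of $\pi$, and $\pi$ is again finite.

As $X$ is normal, $\pi$ is an isomorphism and $I$ is invertible. So for any prime $\fp$, the module $I_\fp$ is generated by one element $\delta_1\wedge\dots\wedge\delta_n$ with $\delta_i\in M$. The $\delta_i$ form a basis of $T_\fq$ for every $\fq\subset\fp$ of height one. By normality, they form a basis of $T_\fp$.
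\end{proof}

\begin{thm}\label{thm:converse}
Assume that $A$ is $\QQ$-Gorenstein or that $n\leq2$. Then:
\begin{enumerate}
\item[(1)] $A$ satisfies {\rm(N$_0$)} if and only if $\Der_k(A)$ is projective.
\item[(2)] $A$ satisfies {\rm(N)} if and only if $A$ is HS-smooth.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If (N$_0$) holds, apply Proposition \ref{prop:free} with $M=T$ and $H=A$. Conversely, assume that $T$ is projective, and expand a symbol in the divided powers of a local basis of $T$. The coefficients are regular on the smooth locus, and hence everywhere by normality.
\medskip

(2) An HS-smooth algebra satisfies (N) by Theorem \ref{thm:narvaez} (2). Conversely, assume (N). Fix an integer $m\geq1$ and put $M=\Ider_k(A;m)$.

Let $\fq$ have height one and let $\delta\in T$. There is a $D\in\HS_k(A_\fq;m)$ with $D_1=\delta$. Choose $g\in A\setminus\fq$ such that $gD_j(x)\in A$ for all $j\leq m$ and all $x$ in a finite set of algebra generators of $A$. Then $(g^jD_j)_j\in\HS_k(A;m)$, so $g\delta\in M$. Thus $M_\fq=T_\fq$.

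Let $H$ be the $A$-subalgebra of $\Gamma$ generated by the $\gamma_j(\delta)$ with $\delta\in T$ and $0<j<m$. It is enough to let $\delta$ run through a finite set of generators of $T$, and these elements are nilpotent. So $H$ is a finite $A$-module. For $j\geq m$ we have $\Ider_k(A;j)\subset M$, and so (N) gives $\gr\DD_{A/k}\subset H\cdot A\langle M\rangle$.

By Proposition \ref{prop:free}, $T$ is projective and equal to $\Ider_k(A;m)$. Since $m$ is arbitrary, $A$ is HS-smooth by Theorem \ref{thm:narvaez} (1).
\end{proof}

\begin{thm}\label{thm:nakai}
Let $A$ be a finitely generated normal $\QQ$-Gorenstein $k$-domain. Consider the following properties:
\begin{enumerate}
\item[(a)] $A$ is smooth.
\item[(b)] $A$ is HS-smooth.
\item[(c)] $A$ satisfies Nakai's condition {\rm(N)}.
\item[(d)] $\upsilon:\dU_{A/k}\to\DD_{A/k}$ is an isomorphism of filtered rings.
\item[(e)] $\gr\upsilon$ is surjective.
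\item[(f)] $\Der_k(A)$ is projective.
\end{enumerate}
If $A$ has depth $\geq4$ at the generic points of its singular locus, for instance if $A$ is Cohen--Macaulay and regular in codimension three, then the six properties are equivalent. Depth $\geq3$ is enough if $A$ lifts modulo $p^2$. If $A$ is $F$-split, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent with no hypothesis on depth.
\end{thm}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (d) $\Rightarrow$ (e) always hold, by Theorem \ref{thm:narvaez}. We have (e) $\Rightarrow$ (f) by Lemma \ref{lem:upsilon} and Theorem \ref{thm:converse} (1), and (b) $\Leftrightarrow$ (c) by Theorem \ref{thm:converse} (2). Under either depth hypothesis, (f) $\Rightarrow$ (a) is Theorem \ref{thm:ZL} with $r=0$. In the $F$-split case, (b) $\Rightarrow$ (a) is Theorem \ref{thm:Fsplit}.
\end{proof}

\subsection{Examples}

The following examples show the role of our hypotheses. We claim no priority for them.

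\begin{exam}
For $r\geq0$, let $A=k[x_1,\dots,x_{r+2},z]/(z^p-\sum_ix_i^{p+1})$. The origin is the only singular point, and $x_1^p,\dots,x_{r+2}^p$ is a regular sequence in $A$. The module $\Der_k(A)$ is the direct sum of $A\partial_z$ and the module of relations of this sequence, so it has projective dimension $r$. The ring lifts modulo $p^2$ and has depth $r+2$ at the origin. So Theorem \ref{thm:ZL} (2) is sharp.
\end{exam}

\begin{exam}\label{ex:abelian}
Let $L$ be an ample line bundle on an abelian variety $B$ of dimension $g\geq1$, and let $A=\bigoplus_{m\geq0}H^0(B,L^{pm})$. The complement of the vertex in $\Spec A$ is a $\mathbb{G}_m$-torsor over $B$. Its tangent sheaf is the pull-back of an extension of $\TT_B$ by $\OO_B$ with class $\pm p\,c_1(L)=0$. So $\Der_k(A)$ is free, although the vertex is an isolated singularity of dimension $g+1$. Its depth is $2$. Hence depth cannot be replaced by dimension in Theorem \ref{thm:ZL}. If $B$ is ordinary then $A$ is $F$-split, so integrability is needed in Theorem \ref{thm:Fsplit}.
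\end{exam}

\begin{exam}
Some hypothesis is needed for (b) $\Rightarrow$ (a) in Theorem \ref{thm:nakai}. Let $q\geq3$, let $(c_1,c_2,c_3)=(x_2x_3,x_1x_3,x_1x_2)$, and let
$$A=k[x_1,x_2,x_3]/(f),\qquad f=\sum_ix_ic_i^q+(x_1+x_2+x_3)^q.$$
The partial derivatives of $f$ are the $c_i^q$. So the origin is the only singular point, and $A$ is normal. The polynomial $f$ is a non-zero-divisor modulo $(c_1^q,c_2^q,c_3^q)$, so the Hilbert--Burch resolution of this ideal stays exact over $A$. Therefore $\Der_k(A)$ is free on $x_1^q\partial_1-x_2^q\partial_2$ and $x_2^q\partial_2-x_3^q\partial_3$.

Put $J=(c_1^q,c_2^q,c_3^q)A$ and $\fa=(x_1^q,x_2^q,x_3^q)A$. From $x_i^qf=0$ we get $x_i^{2q}\in J$, and so $\fa^{[q]}\subset\fa J$. For $\varepsilon_1,\varepsilon_2,\varepsilon_3\in t\,\fa[t]$ we have
$$f(x+\varepsilon)\equiv\sum_ic_i^q\varepsilon_i\mod(\varepsilon_1^q,\varepsilon_2^q,\varepsilon_3^q),$$
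so all the coefficients of $f(x+\varepsilon)$ lie in $\fa J$. Assume that $f(x+\varepsilon)\equiv0$ modulo $t^m$, with $m\geq2$, and write its coefficient of $t^m$ as $\sum_ia_ic_i^q$ with $a_i\in\fa$. Replacing $\varepsilon_i$ by $\varepsilon_i-a_it^m$ gives a solution modulo $t^{m+1}$. Starting from $\varepsilon_i=\delta(x_i)t$, we see that every derivation $\delta$ is integrable. So $A$ is HS-smooth.
\end{exam}

\subsection{Further questions}

\begin{question}
Is the bound $r+3$ of Theorem \ref{thm:ZL} attained? The first open case is that of a Cohen--Macaulay threefold with an isolated singularity and free module of derivations. Such a singularity would be HS-smooth by Lemma \ref{lem:integrable}, and it would not lift modulo $p^2$.
\end{question}

\begin{question}
Does Theorem \ref{thm:converse} hold for all normal domains? The proof of Proposition \ref{prop:free} shows in general that $\pi:Y\to X$ has no exceptional divisor. What remains is to exclude a non-trivial small modification.
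\end{question}

\begin{question}
In Theorem \ref{thm:nakai}, can (c) be weakened to the assumption that Hasse--Schmidt derivations generate $\DD_{A/k}$ as a ring? Our argument uses the symbols of the operators of Lemma \ref{lem:cartier-symbol}. It gives no information when these operators arise through cancellations among products of higher order.
\end{question}

\end{document}
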